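# First integrals of distinguished curves without normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gover, Snell and Taghavi-Chabert construct first integrals of geodesics, null geodesics and conformal circles from *normal* solutions of first BGG equations. They ask whether normality can be dropped. For geodesics and null geodesics we remove it under a sharp degree condition. For conformal circles we replace it by a necessary and sufficient algebraic condition, and we classify the equations whose solutions always satisfy that condition. We also prove a converse: every polynomial first integral of conformal circles has a BGG solution as its leading component. This gives a sharp bound for the number of such integrals.

## 1. Known and new results

Let $G$ be $SL(n+1,\mathbb R)$ in projective geometry and $SO_0(p+1,q+1)$ in conformal geometry, where $n=p+q\ge3$. Manifolds are connected and carry orientations making the structure group $P$ connected; this is always possible locally. Representations and functions are complex.

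Write $V_\Lambda$ for the irreducible module whose dual has highest weight $\Lambda$. Write $D_\Lambda$ for its first BGG operator and $L$ for the splitting operator. A solution of $D_\Lambda\sigma=0$ is *normal* if the tractor $L\sigma$ is parallel.

### 1.1 Previous work

Gover, Snell and Taghavi-Chabert [GST, Theorems 1.1–1.3] characterise geodesics, null geodesics and conformal circles by a tractor $\Sigma$ that is parallel along the curve and satisfies $X\wedge\Sigma=0$. Here $X$ is the canonical tractor. The tractor $\Sigma$ has degree 2 for geodesics and null geodesics, and degree 3 for circles.

Their main theorem on first integrals [GST, Theorem 6.1] concerns a $G$-invariant multilinear form $\phi$ and **normal** solutions $\sigma_i$ of $D_{\Lambda^{(i)}}$, with repetitions allowed. It says that the pairing
$$\phi(\Sigma^{\otimes r},L\sigma_1,\dots,L\sigma_k)\tag{1}$$
is constant along the curves.

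They observe that normality is unnecessary for Killing tensors along geodesics and for conformal Killing tensors along null geodesics. They prove the same in three further cases [GST, Theorems 6.6, 6.8, 6.10]:

- the third-order projective equation on densities, along geodesics;
- conformal Killing–Yano 2-forms, along circles, extending an integral of Tod [T];
- the third-order conformal equation on densities, along circles.

They suggest that a general strengthening may hold. The later work known to me assumes normality [GS, CGS], uses conformal Killing–Yano 2-forms [DT, GZ], or treats the flat case [PZ]. To my knowledge Theorems A–D below are new, apart from the cases just listed.

### 1.2 Geodesics and null geodesics

Normalise projective weights by $\sum_j\Lambda_j=0$. Put $w=2-\frac4{n+1}$ for geodesics and $w=2$ for null geodesics. Define the *defect* of (1) by
$$\delta=\sum_{i=1}^k\big(\Lambda^{(i)}_1+\Lambda^{(i)}_2\big)-rw .$$
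It is a non-negative integer unless the pairing vanishes identically.

**Theorem A.** *If $\delta=0$, then (1) is a first integral for arbitrary solutions $\sigma_i$. Every $V_\Lambda$ occurs in a non-zero pairing of defect $0$. In both settings there is a pairing of defect $1$ that is not conserved for some solutions.*

The conservation statement extends to all parabolic geometries (Proposition 3).

### 1.3 Conformal circles

We may assume that $p\ge2$ and that circles are spacelike. Indeed, we can replace $g$ by $-g$, and the substitution $(u,a)\mapsto(iu,-a)$ exchanges polynomial integrals of spacelike and timelike circles.

In a metric $g$ with Schouten tensor $\mathsf P$, a circle has $|u|^2=1$, $\langle u,a\rangle=0$ and
$$\nabla_uu=a,\qquad \nabla_ua=-|a|^2u+\mathsf Pu-\mathsf P(u,u)u .\tag{2}$$

Let $\mathcal S$ be the set of weights $(d,l,m,0,\dots,0)$ with integers $d\ge l\ge m\ge0$ of equal parity. For $n=4$ allow either sign of $m$. For $n=3$ omit $m$ throughout.

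A non-zero pairing (1) with $k=1$ exists exactly for $\Lambda\in\mathcal S$, and it is then unique up to scale (§4). Call it $F_\sigma$. It is a polynomial in $(u,a)$ of degree $d$ in $a$. For normal solutions, decomposing the tensor product shows that every pairing (1) is a sum of such $F_\sigma$.

Let $W$ be the Weyl tensor, and put $C_{bce}=\nabla_b\mathsf P_{ce}-\nabla_c\mathsf P_{be}$ and $\partial^c=(g^{ce}-u^cu^e)\,\partial/\partial a^e$. Define
$$\mathcal WF=u^b\partial^c(W_{bc}\cdot F),\qquad \mathcal CF=u^bC_{bce}\,\partial^c\partial^eF .$$
Here $W_{bc}$ acts on the coefficient tensors of $F$ as curvature acts in $[\nabla_b,\nabla_c]$. Neither operator differentiates along $M$.

**Theorem B.** *Let $\Lambda\in\mathcal S$ and $D_\Lambda\sigma=0$. Then $F_\sigma$ is a first integral if and only if $(\mathcal W+\mathcal C)F_\sigma=0$.*

**Theorem C.** *Fix any dimension $n\ge3$, any signature, and $0\ne\Lambda\in\mathcal S$. Then $F_\sigma$ is a first integral for every solution on every conformal manifold of that signature if and only if $\Lambda=(1,1,\pm1)$ or $\Lambda=(2,0,0)$.*

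So the two equations found for circles in [GST] are the only ones for which normality can always be dropped.

Let $\mathcal I_d$ be the space of all first integrals of (2) that are polynomial in $(u,a)$, with smooth coefficients, and have degree at most $d$ in $a$. No bound is prescribed for the degree in $u$. Put
$$\mathcal S_d=\{\Lambda\in\mathcal S:\Lambda_1\le d\},\qquad N_d=\prod_{i=1}^3\prod_{j=1}^{n-1}\frac{d+i+j-1}{i+j-1}.$$

**Theorem D.** *Let $d\ge1$. The space $\mathcal I_d$ has a filtration indexed by $\mathcal S_d$ whose $\Lambda$-th quotient embeds in $\ker D_\Lambda$, with image containing all normal solutions. Consequently*
$$\dim\mathcal I_d\le\sum_{\Lambda\in\mathcal S_d}\dim\ker D_\Lambda\le N_d+N_{d-1}.$$
*If $\dim\mathcal I_d=N_d+N_{d-1}$, then $M$ is conformally flat. If $M$ is conformally flat and simply connected, then this equality holds and the $F_\sigma$ span $\mathcal I_d$.*

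In particular, on every conformal manifold $\mathcal I_1$ is spanned by the constants and the conformal Killing–Yano integrals.

We do not classify pairings of positive defect, nor pairings along circles that are nonlinear in non-normal solutions.

## 2. Two lemmas on BGG operators

Let $(\mathcal G\to M,\omega)$ be a parabolic geometry of type $(G,P)$. Let $B$ be the Killing form, and put $\tilde A=\omega^{-1}(A)$. Then
$$[\tilde A,\tilde A']=\widetilde{[A,A']}\qquad\text{whenever }A\in\mathfrak p.\tag{3}$$

A tractor is an equivariant function $s:\mathcal G\to V$. Its covariant derivative is the $\mathfrak p_+\otimes V$-valued function $\psi$ given by $\psi(A)=\tilde As+As$. The Kostant codifferential is
$$\partial^*(Z\otimes v)=-Zv,$$
$$\partial^*(Z\wedge Z'\otimes v)=Z\otimes Z'v-Z'\otimes Zv-[Z,Z']\otimes v .$$

We use these standard facts.

- The tractor $s=L\sigma$ is the unique lift of $\sigma:\mathcal G\to V/\mathfrak p_+V$ with $\partial^*\psi=0$. The class of $\psi$ in $H_1=\ker\partial^*/\operatorname{im}\partial^*$ is $D\sigma$ [CSS, CD].
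- In conformal geometry $H_1$ is irreducible. Kostant's Laplacian $\square=\partial\partial^*+\partial^*\partial$ is scalar on each $\mathfrak g_0$-isotypic component and invertible on $\operatorname{im}\partial^*$ [K].
- A solution is determined by the value of $L\sigma$ at one point [HSSS].

**Lemma 1.** *Suppose $B(\xi,[\mathfrak p_+,\mathfrak p_+])=0$, and put $\mathfrak n_\xi=\{Z\in\mathfrak p_+:B(Z,\xi)=0\}$. If $\psi\in\operatorname{im}\partial^*$, then $\psi(\xi)\in\mathfrak n_\xi V$.*

*Proof.* The value of $\partial^*(Z\wedge Z'\otimes v)$ on $\xi$ is $\big(B(Z,\xi)Z'-B(Z',\xi)Z\big)v$. ∎

Now take conformal geometry. Choose any Cartan and Borel subalgebras $\mathfrak t\subset\mathfrak b\subset\mathfrak p_{\mathbb C}$. Let $(e_\alpha,h_\alpha,f_\alpha)$ be the $\mathfrak{sl}_2$-triple of the simple root $\alpha=\epsilon_1-\epsilon_2$. Let $v\in V_\Lambda^*$ be a highest weight vector. The function $\varphi_\sigma=\langle v,\sigma\rangle$ on $\mathcal G$ determines $\sigma$, because $V_\Lambda/\mathfrak p_+V_\Lambda$ is irreducible.

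**Lemma 2.** *Put $j=\Lambda_1-\Lambda_2$. Then $D_\Lambda\sigma=0$ if and only if $\tilde f_\alpha^{\,j+1}\varphi_\sigma=0$.*

*Proof.* Let $s=L\sigma$. For weight reasons, every root vector of $\mathfrak p_+$ other than $e_\alpha$ kills all the vectors $f_\alpha^iv$. Pairing $\partial^*\psi=0$ with $f_\alpha^{i+1}v$ therefore gives
$$(i+1)(j-i)\,\langle f_\alpha^iv,\psi(f_\alpha)\rangle=0 .$$
By induction, $\tilde f_\alpha^{\,i}\varphi_\sigma=\langle f_\alpha^iv,s\rangle$ for $i\le j$. Hence
$$\tilde f_\alpha^{\,j+1}\varphi_\sigma=\langle f_\alpha^jv,\psi(f_\alpha)\rangle .$$

As a functional of $\psi$, the right side vanishes on $\operatorname{im}\partial^*$ by Lemma 1. It does not vanish on $e_\alpha\otimes v'\in\ker\partial^*$, where $v'\in V_\Lambda$ has weight $j\alpha-\Lambda$. So it is a non-zero functional on the irreducible module $H_1$. By equivariance, it annihilates $D\sigma$ at every point of $\mathcal G$ exactly when $D\sigma=0$. ∎

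The Cartan product satisfies $\varphi_{\sigma\sigma'}=\varphi_\sigma\varphi_{\sigma'}$. So Lemma 2 and the Leibniz rule show that *the Cartan product of solutions of $D_\Lambda$ and $D_{\Lambda'}$ solves $D_{\Lambda+\Lambda'}$.*

## 3. Proof of Theorem A

**Proposition 3.** *In any parabolic geometry, let $\xi$ be as in Lemma 1. Let $E\in\mathfrak g$ be ad-diagonalisable over $\mathbb R$, and suppose that $\mathfrak n_\xi$ lies in the sum $\mathfrak q_+$ of its positive eigenspaces. Let $\Sigma_0$ be a vector in a $G$-module with $\xi\Sigma_0=0$ and $E\Sigma_0=w\Sigma_0$. Let $-c_i$ be the least eigenvalue of $E$ on $V_i$.*

*If $\sum c_i=rw$, then for every invariant form $\phi$ and all solutions $\sigma_i$, the function $\phi(\Sigma_0^{\otimes r},L\sigma_1,\dots,L\sigma_k)$ is constant along the integral curves of $\tilde\xi$.*

*Proof.* Put $s_i=L\sigma_i$. By invariance of $\phi$ and $\xi\Sigma_0=0$, the derivative along $\tilde\xi$ is
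$$\sum_i\phi\big(\Sigma_0^{\otimes r},s_1,\dots,\psi_i(\xi),\dots,s_k\big).$$
By Lemma 1, $\psi_i(\xi)\in\mathfrak q_+V_i$, so it involves only $E$-eigenvalues greater than $-c_i$. In each term, the total eigenvalue of the arguments thus exceeds $rw-\sum c_i=0$. An $E$-invariant form vanishes on such arguments. ∎

**Application to the two settings.** Let $P$ stabilise the ray through $e_1$. Put $\Pi=\langle e_1,e_2\rangle$ and $\Sigma_0=e_1\wedge e_2$.

- In projective geometry take $\xi=e_2\otimes e^1$ and $E=\operatorname{diag}(1,1,0,\dots,0)-\frac2{n+1}$. Then $\mathfrak n_\xi=e_1\otimes\operatorname{Ann}\Pi\subset\mathfrak q_+$.
- In conformal geometry use a Witt basis with $\langle e_i,e_{-i}\rangle=1$, and identify $\mathfrak g$ with $\Lambda^2\mathbb R^{n+2}$. Take $\xi=e_{-1}\wedge e_2$. Let $E$ be $\pm1$ on $e_{\pm1},e_{\pm2}$ and $0$ on their orthogonal complement. Then $\mathfrak n_\xi=e_1\wedge\Pi^\perp\subset\mathfrak q_+$.

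In both cases $c_i=\Lambda^{(i)}_1+\Lambda^{(i)}_2$. The integral curves of $\tilde\xi$ project onto the geodesics, respectively the null geodesics. Along them $\Sigma_0$ represents a parallel tractor with $X\wedge\Sigma=0$, which is therefore the tractor in (1). So Proposition 3 gives conservation when $\delta=0$.

The eigenvalues of $E$ on $V_i$ lie in $-c_i+\mathbb Z_{\ge0}$. Hence a non-zero pairing has $\delta\in\mathbb Z_{\ge0}$.

**The pairings of defect zero.** The centraliser of $E$ is $\mathfrak s\oplus\mathbb CE$, where $\mathfrak s=\mathfrak{sl}_2\oplus\mathfrak{sl}_{n-1}$, respectively $\mathfrak{sl}_2\oplus\mathfrak{so}_{n-2}$. Let $\bar V_i$ be the lowest $E$-eigenspace of $V_i$. A pairing of defect zero gives an $\mathfrak s$-invariant form on $\bigotimes\bar V_i$.

Conversely, such a form is a highest weight vector in $\bigotimes V_i^*$, of weight $r(\epsilon_1+\epsilon_2)$ for some integer $r\ge0$. It is therefore the image of $\Sigma_0^{\otimes r}$ under a $G$-map, and this map is a pairing of defect zero.

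Thus *the pairings of defect zero correspond exactly to the $\mathfrak s$-invariant forms on $\bigotimes\bar V_i$.* Every $V$ occurs, because the $\mathfrak s$-module $\bar V^*$ is isomorphic to $\bar V'$ for some $V'$.

For example, take the projective equation of order $j+1$ on densities of weight $j$. Here $\bar V$ is the space of binary forms of degree $j$. Each classical invariant of degree $k$ sends every solution to a Killing tensor of rank $jk/2$. The discriminant of a quadratic gives [GST, Theorem 6.6].

**Sharpness.** For $s>0$ consider the Ricci-flat plane wave
$$g=2\,ds\,dv+\tfrac3{4s^2}(x^2-y^2)\,ds^2+dx^2+dy^2 .$$
Here $\nabla ds=0$ and $\nabla dx=\frac3{4s^2}x\,ds^2$, so $\beta=ds\wedge dx$ is parallel. Along a geodesic with $\dot s\ne0$, the coordinate $x$ is a combination of $s^{3/2}$ and $s^{-1/2}$.

Hence $\tau=s^{1/2}x$ satisfies $\nabla_{(a}\nabla_b\nabla_{c)}\tau=0$. It solves both the projective and the conformal third-order equation. The middle slot of $H=L\tau$ is $\frac12\nabla^2\tau$, up to a trace term in the conformal case.

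Use the splitting operators $Y,Z,W$ of [GST]. Since $\mathsf P=0$, the tractors $I_A=Y_A$ and $J_{ABC}=Y_{[A}Z_B^bZ_{C]}^c\beta_{bc}$ are parallel. Let $h^{AB}$ be the inverse tractor metric in the conformal case, and the parallel tractor $g^{ab}W^A_aW^B_b$ in the projective case. Consider
$$H_{AB}\,(\Sigma^{AC}I_C)\,(h^{BD}J_{DEF}\Sigma^{EF}).$$

Its conformal defect is $2+1+2-4=1$. With $\varepsilon=\frac2{n+1}$, its projective defect is
$$(2-2\varepsilon)+(1-\varepsilon)+(2-3\varepsilon)+2\varepsilon-2(2-2\varepsilon)=1 .$$
Its value is a non-zero constant times
$$\nabla^2\tau\big(u,(\iota_u\beta)^\sharp\big)=\tfrac12s^{-1/2}\dot s^2 ,$$
which is not constant. ∎

## 4. Polynomials in velocity and acceleration

The complex decomposable 3-vectors of a fixed non-zero norm form the symmetric space $SO(n+2)/(SO(3)\times SO(n-1))$. By the Cartan–Helgason theorem (see [S]), its ring of polynomial functions is multiplicity-free, with set of highest weights $\mathcal S$. The highest weight vectors are the products of
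$$\langle\Sigma,e_1\wedge e_2\wedge e_3\rangle,\qquad|\iota_{e_1}\Sigma|^2,\qquad|\iota_{e_1}\iota_{e_2}\Sigma|^2 .\tag{4}$$
For $n=4$ one may also use $e_{-3}$ in place of $e_3$. For $n=3$, replace $e_3$ by the non-null basis vector.

So for $\Lambda=(d,l,m)\in\mathcal S$ there is an equivariant map $\Sigma\mapsto\lambda(\Sigma)\in V_\Lambda^*$, unique up to scale and homogeneous of degree $d$. We have $F_\sigma=\langle\lambda(\Sigma),L\sigma\rangle$.

Let $\mathcal A=\bigoplus\mathcal A_i$ be the ring $\mathbb C[u,a]/(|u|^2-1,\langle u,a\rangle)$, graded by degree in $a$. A metric determines a null tractor $\bar X$ with $\langle X,\bar X\rangle=1$, and by [GST]
$$\Sigma=X\wedge\bar X\wedge u+X\wedge u\wedge a .$$
These 3-vectors form one $P$-orbit, and $u,a$ are polynomials in $\Sigma$. So $\mathcal A$ is a union of finite-dimensional $P_{\mathbb C}$-modules. The grading element acts on $\mathcal A_i$ by $-i$.

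Write the tractor connection as $\nabla_b+\xi_b+\mathsf P_{be}Z^e$, with $\xi_b\in\mathfrak g_{-1}$ and $Z^e\in\mathfrak p_+$. Its curvature is $\Omega_{bc}=W_{bc}+C_{bce}Z^e$. Since $Z^e\Sigma=-\partial^e\Sigma$, the element $Z^e$ acts on $\mathcal A$ as $\partial^e$.

The map $V_\Lambda\to\mathcal A$, $v\mapsto\langle\lambda(\Sigma),v\rangle$, is $P$-equivariant. Hence $F_\sigma=F_d+F_{d-1}+\cdots$ with $F_i\in\mathcal A_i$. The top part $\hat\sigma:=F_d$ is an equivariant linear function of $\sigma$. The next part $F_{d-1}$ comes from the second slot of $L\sigma$, so it is an equivariant linear function of $\nabla\sigma$.

The vector field (2) splits as $\mathcal X_1+\mathcal X_0+\mathcal X_{-1}$ according to degree in $a$. Here $\mathcal X_0=u^b\nabla_b$, and $\mathcal X_1$ is the geodesic flow of the unit sphere.

For the rest of this section let $n\ge4$. A *null pair* $(\zeta,\eta)$ is a basis of a totally null complex 2-plane; for $n=4$ we fix one of the two families of planes. A tensor $\sigma$ of $SO(n)$-type $(l,m)$ is determined by its pairings $\sigma(\zeta,\eta)$ with the tensors $\zeta^{l-m}(\zeta\wedge\eta)^m$. Cartan products correspond to products of these functions. We need four facts.

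**(a)** Put $\beta=\zeta(u)\eta(a)-\eta(u)\zeta(a)$. Taking $(\bar X,\zeta,\eta)$ for $(e_1,e_2,e_3)$ in (4) shows that $\sigma\mapsto\hat\sigma$ sends a highest weight vector to a non-zero multiple of
$$|a|^{d-l}\big(\zeta(u)^2|a|^2+\zeta(a)^2\big)^{(l-m)/2}\beta^m .\tag{5}$$

**(b)** By Frobenius reciprocity and branching to $SO(n-1)$, only types $(\mu_1,\mu_2,0,\dots)$ occur in $\mathcal A_i$. The multiplicity is the number of $i'\le i$ with $i'\equiv i\pmod 2$ and $\mu_1\ge i'\ge|\mu_2|$.

**(c)** Let $l=m$, let $u,a$ be orthonormal, and let $\sigma$ be the Cartan power $(u\wedge a)^l$. Then $\hat\sigma(u,a)\ne0$. Indeed, $SO(2)\times SO(n-2)$ is a symmetric subgroup, so its fixed vectors in type $(l,l)$ form at most a line. This line is spanned by $\sigma$, and evaluation at $(u,a)$ is a non-zero invariant functional.

**(d)** A conformal Killing–Yano 2-form $Y$ satisfies the classical integrability condition
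$$(W(\zeta,\eta)\cdot Y)(\zeta,\eta)=0 .\tag{6}$$
To see this, note that $(\nabla_\zeta Y)(\zeta,\eta)=(\nabla_\eta Y)(\zeta,\eta)=0$ for all null pairs. Differentiating gives (6) with the Riemann tensor in place of $W$. The Schouten part of $R(\zeta,\eta)$ preserves the plane $\langle\zeta,\eta\rangle$ and is trace-free on it, so it contributes nothing.

## 5. Proof of Theorem B

Let $s=L\sigma$, so that $\psi$ takes values in $\operatorname{im}\partial^*$. Define the $P$-submodule
$$N=\{\chi\in\mathfrak p_+\otimes V_\Lambda:\ \langle\lambda(\Sigma(u,a)),\chi(u)\rangle=0\ \text{ for all }u,a\}.$$
It is graded and $\square$-invariant. Since $\Sigma$ is parallel along circles, $F_\sigma$ is conserved exactly when $\psi$ takes values in $N$.

Put $\Theta_c=Z^b\Omega_{bc}s$. By §4,
$$\langle\lambda(\Sigma),\Theta(u)\rangle=-(\mathcal W+\mathcal C)F_\sigma .$$
So we must show that $\psi$ takes values in $N$ if and only if $\Theta$ does.

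The Cartan connection is torsion-free, so
$$\Omega_{bc}s=\tilde\xi_b\psi_c-\tilde\xi_c\psi_b+(\partial\psi)_{bc}.$$
Apply $Z^b$ and use $Z^b\psi_b=0$. This gives
$$\Theta=c_0\,\square\psi+Z^b\cdot\tilde\xi_b\psi ,\tag{7}$$
where $c_0\ne0$ is a normalising constant. As $\mathfrak p_+$ is abelian, the dot is the module action on $\mathfrak p_+\otimes V_\Lambda$. Identity (7) is an instance of the curved Casimir formula of Čap and Souček [CS].

If $\psi$ takes values in $N$, then so does $\Theta$, by (7).

Conversely, suppose that $\Theta$ takes values in $N$, and that so do the homogeneous components $\psi^{(j)}$ for $j<i$. Since $Z^b$ raises degree, (7) gives $\square\psi^{(i)}\in N$. On $\operatorname{im}\partial^*$ the inverse of $\square$ is a polynomial in $\square$, so $\psi^{(i)}\in N$. Induction completes the proof. ∎

The same argument with $N=0$ shows that $\sigma$ is normal exactly when $\Theta=0$. Theorem B thus isolates the part of normality that is needed.

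## 6. Proof of Theorem C

For $\Lambda=(1,1,\pm1)$ and $(2,0,0)$, conservation is [GST, Theorems 6.8 and 6.10].

Let $\Lambda=(d,l,m)$ be any other non-zero weight in $\mathcal S$. Reversing orientation if $n=4$, we may assume $m\ge0$. Suppose that $F_\sigma$ is always conserved. The two top degrees in Theorem B give
$$\mathcal WF_d=0,\qquad\mathcal WF_{d-1}+\mathcal CF_d=0 .\tag{8}$$
We contradict (8) in five cases, which together are exhaustive. Each example exists in every signature with $p\ge2$.

The operator $D_{(2,0,0)}\tau$ is the symmetric trace-free part of $\nabla^3\tau+4\mathsf P\nabla\tau+2\tau\nabla\mathsf P$ [GST]. So $\tau=1$ solves it whenever $\nabla_{(a}\mathsf P_{bc)}=0$. On such a manifold, Cartan multiplication by $\tau$ turns solutions for $(d,l,m)$ into solutions for $(d+2,l,m)$.

### Case 1: $l=0$ and $d\ge4$

Take the product of the Heisenberg metric $dx^2+dy^2\pm\theta^2$, where $\theta=dz-x\,dy$, with a flat space. The form $\theta$ is Killing and not parallel, and $\mathrm{Ric}-\theta^2$ is parallel. Thus $\nabla_{(a}\mathsf P_{bc)}=0$ and
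$$C(u,a,a)=\tfrac3{n-2}\,\theta(a)\,(\nabla_u\theta)(a)\not\equiv0 .$$
The solution $\sigma=1$ has $F_d=|a|^d$ and $F_{d-1}=0$. But
$$\mathcal CF_d=d(d-2)|a|^{d-4}C(u,a,a)\not\equiv0 .$$

### Case 2: $n=3$

Use the Heisenberg metric again. Its Killing fields span each tangent space. Their Cartan products therefore span solutions of $D_\Lambda$ with any prescribed value at a point. Since $W=0$, (8) gives $\mathcal C\hat\sigma=0$ for every value of $\sigma$.

The algebraic Cotton tensors with this property form a non-zero submodule of an irreducible $SO(3)$-module. So all algebraic Cotton tensors have it.

Take $C_{bce}=u_bT_{ce}-u_cT_{be}$, where $T$ is any trace-free symmetric form on the plane $u^\perp$. It follows that the Hessian of $\hat\sigma(u,\cdot)$ on $u^\perp$ is pure trace. Hence either $d\le1$, or $d=2$ and $\hat\sigma=f(u)|a|^2$. In the latter case $\mathcal X_1\hat\sigma=0$ forces $f$ to be constant, so $l=0$. Both possibilities were excluded.

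### Case 3: $n\ge4$ and $d=l=m\ge2$

Take the product of a Riemannian surface $(S,g_S)$ of non-constant curvature $\kappa$ with a flat space. Then $\mathsf P=\kappa\big(\frac1{n-2}g_S+c\,g\big)$ for a constant $c$.

Let $\sigma$ be the $l$-th Cartan power of the area form of $S$. It is a parallel solution, so $F_{d-1}=0$.

Choose orthonormal $u,a$ tangent to $S$ with $d\kappa(u)\ne0$. On $u^\perp$,
$$u^bC_{bce}=d\kappa(u)\big(\tfrac1{n-2}a_ca_e+c\,g_{ce}\big).$$
The function $\beta^l$ is harmonic in $a\in u^\perp$, so by (5) the same holds for $\hat\sigma$. By homogeneity and fact (c),
$$\mathcal CF_d=\frac{l(l-1)}{n-2}\,d\kappa(u)\,\hat\sigma(u,a)\ne0 .$$

### Preparation for the last two cases

Let $n\ge4$, and take the Ricci-flat Schwarzschild–Tangherlini metric
$$g=h\,dt^2+h^{-1}d\rho^2+\rho^2g_1,\qquad h=1-\rho^{3-n},\quad\rho>1 .$$
Here $g_1$ has constant curvature $1$ and signature $(p-2,q)$. The Cotton tensor vanishes.

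The form $K=h\,dt$ is Killing, so it solves $D_{(1,1,0)}$. The form $Y=\rho\,d\rho\wedge dt$ satisfies $\nabla_vY=v^\flat\wedge K$, so it solves $D_{(1,1,1)}$. For $n=4$ we use its part of type $(1,1)$.

**Claim.** *Let $\chi=Y^iK^j$ be a Cartan product with $j\ge1$. Let $\iota$ be an equivariant map from tensors of this type to $\mathcal A$. Suppose that $\iota$ sends the highest weight vector to a polynomial $Q(|a|^2,\zeta(u),\zeta(a),\beta)$ with $\partial Q/\partial|a|^2\not\equiv0$. Then $\mathcal W\iota(\chi)\not\equiv0$.*

*Proof.* The function $\mathcal W\iota(\chi)$ is the image of the tensor $W_{bc}\cdot\chi$ under the equivariant map
$$\gamma\otimes\chi'\mapsto\gamma_{bc}u^b\partial^c\iota(\chi'),\qquad\gamma\in\Lambda^2 .$$
For $\gamma=\zeta\wedge\eta$, the derivation $\gamma_{bc}u^b\partial^c$ kills $\zeta(u)$, $\zeta(a)$ and $\beta$, and sends $|a|^2$ to $2\beta$. So the map is injective on the Cartan component. That component has multiplicity one, so it suffices to show that the Cartan component of $W_{bc}\cdot\chi$ is non-zero.

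By the Leibniz rule and (6), this component is
$$j\,Y(\zeta,\eta)^i\,K(\zeta)^{j-1}\,(W(\zeta,\eta)\cdot K)(\zeta).$$
Null pairs form an irreducible variety, so we only need the last factor to be non-zero somewhere.

Take complex orthonormal vectors $v_0\parallel\partial_t$, $v_1\parallel\partial_\rho$, $v_2$, $v_3$. Put $\zeta=v_1+\sqrt{-1}\,v_2$ and $\eta=v_0\pm\sqrt{-1}\,v_3$. The factor is then a non-zero multiple of the difference of sectional curvatures
$$-\tfrac12h''+\tfrac1{2\rho}h'=\tfrac12(n-1)(n-3)\rho^{1-n}\ne0 .\qquad∎$$

### Case 4: $n\ge4$ and $l>m$

The Cartan product $\sigma=Y^mK^{l-m}$ solves $D_\Lambda$. The polynomial (5) depends on $|a|^2$. So the Claim gives $\mathcal WF_d\not\equiv0$.

### Case 5: $n\ge4$ and $d>l=m\ge1$

The Cartan power $\sigma=Y^l$ solves $D_\Lambda$. For orthonormal $u,a$ in the $(t,\rho)$-plane,
$$\mathcal X_0F_d=l\rho^{-1}d\rho(u)\,\hat\sigma(u,a).$$
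By fact (c) this is not identically zero. Conservation gives $\mathcal X_1F_{d-1}=-\mathcal X_0F_d$, so $F_{d-1}\ne0$.

Now $F_{d-1}$ is linear in $\nabla\sigma$. By fact (b), the only constituents of $T^*\otimes(l,l)$ that occur in $\mathcal A_{d-1}$ are $(l+1,l)$ and $(l,l-1)$.

The tensor $\nabla\sigma$ is an equivariant linear function of $Y^{\otimes(l-1)}\otimes K$. So its $(l+1,l)$ part vanishes, and its $(l,l-1)$ part is a multiple of the Cartan product $Y^{l-1}K$. Thus $F_{d-1}=\iota(Y^{l-1}K)$ for a non-zero equivariant map $\iota$.

By fact (b), type $(l,l-1)$ occurs once in $\mathcal A_{d-1}$. Its highest weight vector is $|a|^{d-l}\zeta(u)\beta^{l-1}$. Since $d>l$, the Claim gives $\mathcal WF_{d-1}\not\equiv0$. As $\mathcal C=0$, this contradicts (8). ∎

## 7. Proof of Theorem D

We pass to leading weights, as in the contraction of spherical varieties [Po]. The only commutation relations we use are those in (3), which hold on curved manifolds.

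**Step 1. Lift to the Cartan bundle.** Fix a real model point $\Sigma_0=\Sigma(u_0,a_0)$, spanning a 3-plane $\Pi$. Its stabiliser is $\mathfrak h=\Lambda^2\Pi\oplus\Lambda^2\Pi^\perp$.

An integral $F\in\mathcal I_d$ is an equivariant function from $\mathcal G$ to a finite-dimensional submodule $\mathcal B\subset\bigoplus_{i\le d}\mathcal A_i$. Let $\mathrm{ev}\in\mathcal B^*$ be evaluation at $\Sigma_0$. The function $\Phi=\langle\mathrm{ev},F\rangle$ determines $F$. It lies in the finite-dimensional $P$-module $U=\langle\mathcal B^*,F\rangle\subset C^\infty(\mathcal G)$. We claim that
$$\tilde A\Phi=0\qquad(A\in\mathfrak h).\tag{9}$$

For $A\in\mathfrak p$ this is equivariance. For real $A\notin\mathfrak p$, an integral curve of $\tilde A$ projects to a spacelike curve. Along it $\Sigma_0$ represents a parallel tractor with $X\wedge\Sigma=0$. By [GST, Theorem 1.3] the curve is a conformal circle, so $\Phi$ is constant on it. Complex linearity extends (9) to $\mathfrak h_{\mathbb C}$.

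**Step 2. Choose a torus.** By Witt's theorem there is a complex Witt basis with $e_1=X$ in which $\Pi$ is spanned by
$$a_1=e_1,\qquad a_2=e_2+e_{-2},\qquad a_3=z+e_{-1}.$$
For $n\ge4$, $z=e_3+e_{-3}$. For $n=3$, $z$ is the non-null basis vector, scaled so that $|z|^2=2$.

Let $R$ be the span of the remaining basis vectors. Then $\Pi^\perp$ is spanned by $R$ and
$$b_1=e_1-\tfrac12z,\qquad b_2=e_2-e_{-2},\qquad b_3=e_3-e_{-3},$$
with $b_3$ omitted for $n=3$.

Use the subalgebras $\mathfrak t\subset\mathfrak b\subset\mathfrak p_{\mathbb C}$ defined by this basis. Order weights lexicographically by $(\mu_1+\mu_2,\ \mu_1,\ \mu_3,\ \mu_4,\dots)$.

*Every simple root vector is the leading term of an element of $\mathfrak h$.* For $\alpha$, use
$$A_1=a_1\wedge a_2-b_1\wedge b_2-\tfrac12a_3\wedge a_2=A_0-z\wedge e_{-2}-\tfrac12e_{-1}\wedge e_{-2},$$
where
$$A_0=2e_1\wedge e_{-2}-\tfrac12e_{-1}\wedge e_2 .$$
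The other simple root vectors are among the following.

- The element $a_2\wedge a_3$ has leading term $e_2\wedge e_3$, or $e_2\wedge z$ if $n=3$.
- The element $a_2\wedge a_3-b_2\wedge b_3$ has leading term $2e_2\wedge e_{-3}$.
- For a basis vector $y\in R$, the element $b_3\wedge y$ has leading term $e_3\wedge y$.
- The subalgebra $\Lambda^2R$ lies in $\mathfrak h$.

**Step 3. The leading component is a highest weight vector.** Let $F\ne0$. Write $\Phi=\sum\Phi_\mu$ in weight components, and let $\Lambda$ be the largest weight that occurs.

By (3), a root vector of weight $\nu$ shifts the weight of a function by $\nu$. Taking leading terms in (9) shows that all simple root vectors kill $\Phi_\Lambda$. So $\Phi_\Lambda$ is a highest weight vector in $U$, and $\Lambda$ is $\mathfrak g_0$-dominant. Moreover:

- $\Lambda_j=0$ for $j\ge4$, since $\Lambda^2R\subset\mathfrak h$.
- $\Lambda_1\le d$, since all grading elements of $\mathfrak p_{\mathbb C}$ are conjugate and have eigenvalues at most $d$ on $\mathcal B^*$.
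- $\Lambda_1\equiv\Lambda_3\pmod2$ if $n\ge4$. Indeed, the torus element that changes the signs of $e_{\pm1}$ and $e_{\pm3}$ fixes $\Sigma_0$, and hence fixes $\mathrm{ev}$.

**Step 4. It solves the BGG equation.** Put $\Psi=\sum_{j\ge0}\Phi_{\Lambda-j\alpha}$. The terms of $A_1-A_0$ strictly lower $\mu_1+\mu_2$. So the part of $\tilde A_1\Phi=0$ with weights in $\Lambda+\mathbb Z\alpha$ is
$$\tilde A_0\Psi=0 .$$

The elements $e_\alpha,h_\alpha,A_0$ form a basis of $\mathfrak{sl}_2$. The first two lie in $\mathfrak p_{\mathbb C}$, so by (3) this $\mathfrak{sl}_2$ acts on $C^\infty(\mathcal G)$. By the Poincaré–Birkhoff–Witt theorem, the module generated by $\Psi$ is spanned by the functions $\tilde e_\alpha^{\,i}\tilde h_\alpha^{\,j}\Psi\in U$. It is therefore finite-dimensional, and it contains $\Phi_\Lambda$.

Its generator is killed by the non-zero semisimple element $A_0$, so all its weights are even. Hence $j=\Lambda_1-\Lambda_2$ is even and non-negative, and
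$$\tilde f_\alpha^{\,j+1}\Phi_\Lambda=0 .$$
Together with Step 3, this shows that $\Lambda\in\mathcal S_d$.

The $P$-module generated by $\Phi_\Lambda$ is isomorphic to $(V_\Lambda/\mathfrak p_+V_\Lambda)^*$. So $\Phi_\Lambda=\varphi_\sigma$ for a unique section $\sigma$. By Lemma 2, $D_\Lambda\sigma=0$.

**Step 5. The filtration and the count.** Filter $\mathcal I_d$ by leading weight. The linear map $F\mapsto\sigma$ embeds the $\Lambda$-th quotient in $\ker D_\Lambda$.

The vector $\lambda(\Sigma_0)\in V_\Lambda^*$ is killed by $\mathfrak h$. By Step 2, its leading component is a highest weight vector. So for a normal solution $\sigma$, the integral $F_\sigma$ maps to a non-zero multiple of $\sigma$.

We have $\dim\ker D_\Lambda\le\dim V_\Lambda$ by §2. By (4), $\sum_{\Lambda\in\mathcal S_d}\dim V_\Lambda$ is the dimension of the space of polynomials of degree at most $d$ on decomposable 3-vectors of fixed non-zero norm.

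Separating even and odd parts and homogenising identifies this space with the sum of the degree $d$ and degree $d-1$ parts of the Plücker ring. The degree $d$ part is the $GL(n+2)$-module $(d,d,d)$, which has dimension $N_d$ by Weyl's formula. This proves the inequalities.

If $M$ is conformally flat and simply connected, each $D_\Lambda$ has $\dim V_\Lambda$ independent normal solutions. So equality holds, and the $F_\sigma$ span $\mathcal I_d$.

**Step 6. Rigidity.** Suppose $\dim\mathcal I_d=N_d+N_{d-1}$. Then $\dim\ker D_\Lambda=\dim V_\Lambda$ for $\Lambda=(1,1,\pm1)$.

If $n=3$, there are ten independent conformal Killing fields. This is the maximal number, which classically forces conformal flatness.

If $n\ge4$, every 2-form at every point is the value of a conformal Killing–Yano form. By (6), $\langle W\pi,[Y,\pi]\rangle=0$ for all $Y\in\mathfrak{so}(n,\mathbb C)$ and all totally null $\pi=\zeta\wedge\eta$, in both families if $n=4$. So $\langle W\pi,\pi\rangle$ is constant on each orbit of such $\pi$.

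These orbits are cones, so the constant is zero. The tensors $\pi\otimes\pi$ span the space of Weyl tensors. Hence $W=0$. ∎

## References

- [CD] D. Calderbank, T. Diemer, *Differential invariants and curved Bernstein–Gelfand–Gelfand sequences*, J. Reine Angew. Math. 537 (2001).
- [CGS] S. Curry, A. R. Gover, D. Snell, *Conformal submanifolds, distinguished submanifolds, and integrability*, arXiv:2309.09361.
- [CS] A. Čap, V. Souček, *Curved Casimir operators and the BGG machinery*, SIGMA 3 (2007), arXiv:0708.3180.
- [CSS] A. Čap, J. Slovák, V. Souček, *Bernstein–Gelfand–Gelfand sequences*, Ann. of Math. 154 (2001).
- [DT] M. Dunajski, P. Tod, *Conformal geodesics on gravitational instantons*, arXiv:1906.08375.
- [GS] A. R. Gover, D. Snell, *Distinguished curves and first integrals on Poincaré–Einstein and other conformally singular geometries*, arXiv:2001.02778.
- [GST] A. R. Gover, D. Snell, A. Taghavi-Chabert, *Distinguished curves and integrability in Riemannian, conformal, and projective geometry*, arXiv:1806.09830.
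- [GZ] J. Gregorovič, L. Zalabová, *First BGG operators on homogeneous conformal geometries*, arXiv:2205.08323.
- [HSSS] M. Hammerl, P. Somberg, V. Souček, J. Šilhan, *On a new normalization for tractor covariant derivatives*, J. Eur. Math. Soc. 14 (2012), arXiv:1003.6090.
- [K] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).
- [Po] V. L. Popov, *Contraction of the actions of reductive algebraic groups*, Math. USSR-Sb. 58 (1987).
- [PZ] P. Plansangkate, L. Zalabová, *Conformally flat Mercator equation and conserved quantities of conformal circles*, arXiv:2611.27190.
- [S] R. Strichartz, *The explicit Fourier decomposition of $L^2(SO(n)/SO(n-m))$*, Canad. J. Math. 27 (1975).
- [T] P. Tod, *Some examples of the behaviour of conformal geodesics*, J. Geom. Phys. 62 (2012).
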